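\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\hf}{\leq_{HF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hyttinen and Paolini that the theory of open projective planes is complete. The geometric part of the proof consists in iterating one projectivity of a line and reversing the resulting path; the rest is compactness and an elementary chain. The same argument characterizes the elementary embeddings between open projective planes.
\end{abstract}

\title{A Short Proof of Completeness for Open Projective Planes}
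\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The free projective planes $\pi^n$, for $4 \leq n \leq \omega$, go back to Hall \cite{hall}. He observed that they are \emph{open}: they have no non-empty finite subconfiguration in which every element has three or more incidences. Openness is a first-order condition, and Hyttinen and Paolini \cite{HP} discovered that it determines the whole first-order theory of a projective plane. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Main Theorem]\label{th_complete}
Any two open projective planes are elementarily equivalent. That is, their theory $T$ is complete.
\end{theorem}

As in \cite{HP}, we write $A \hf B$ when $B - A$ can be linearly ordered so that each of its elements is incident with at most two elements which precede it or lie in $A$. The order need not be well-founded. All the work goes into the following statement.

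\begin{theorem}\label{th_embedding}
Let $M \models T$, and let $B$ be a partial plane with $M \hf B$. Then there is $M^* \succcurlyeq M$ such that $B \hf M^*$.
\end{theorem}

Theorem~\ref{th_embedding} is also a consequence of the results of \cite{HP}; the point is that it has a short direct proof. Compactness reduces it to adding one element, and the essential case is that of a new point on a given line. To find this point, we project the line to a second line and back, over and over again. The points and lines visited form a path, which can be taken to be increasing in the order. By saturation there is then an infinite decreasing path of the same shape. When we reverse the order along that path, its initial point is as free as required.

Applied alternately to two planes, Theorem~\ref{th_embedding} gives Theorem~\ref{th_complete} in a few lines. We also recover the first assertion of \cite[Theorem~1.3]{HP}, and the answer given in \cite{HP} to a question of Shirshov and Nikitin.

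\begin{theorem}\label{th_elem}
For models $M \subseteq N$ of $T$, we have $M \preccurlyeq N$ if and only if $M \hf N$.
\end{theorem}

\begin{corollary}[Main Corollary]\label{cor_free}
Every free projective plane has the theory axiomatized by $T$, and this theory is decidable.
\end{corollary}

We now compare the proof with earlier ones. The argument in \cite[Section~4]{HP} embeds a free extension with infinitely many new generators into an ordered ultrapower. It then produces infinite binary trees, uses them in an $\omega$-step reordering after which every new element has exactly two earlier incidences, and plays an Ehrenfeucht--Fra\"iss\'e game on countable subplanes. Barbina and Casanovas \cite{BC} also use binary trees, for Steiner triple systems. Paolini and Quadrellaro \cite{PQ} treat many geometries at once, by means of a list of axioms on an amalgamation class and two further hypotheses on infinite models, which are verified for each geometry. The proof below needs no free extensions, generated subplanes, trees, amalgamation classes or games.

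The briefest argument in print that we know of is due to Ammer and Tent \cite[Section~2]{AT}, and concerns all open generalized polygons. It compares an $\omega$-saturated model $M$ with a countable Fra\"iss\'e limit. At least in the arXiv version, two steps are missing from it.
\begin{enumerate}[(a)]
\item The type of a free new neighbour is taken to be realized in $M$ because it is realized in the limit. This requires the type to be consistent with the theory of $M$, which is not yet known to be the theory of the limit.
\item The model $M$ is said to be partially isomorphic to the limit. That would make the countable limit $\omega$-saturated, whereas $T$ has continuum many types over $\emptyset$ (see the proof of \cite[Theorem~9.4]{HP}). The obstacle is that a finite subset of $M$ need not lie in a finite $A \hf M$, so infinite extensions have to be dealt with.
\end{enumerate}
Here (a) is settled by Lemma~\ref{lemma_path}, and the infinite extensions of (b) by the compactness argument in the proof of Theorem~\ref{th_embedding}.

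Several of our ingredients are borrowed. The orderings were introduced by Siebenmann \cite{sieben} in the well-founded case and in \cite{HP} in general, and the facts in Section~\ref{sec_HF} are from \cite{HP}. The ideas of passing to a limit of finite constructions in a saturated ordered plane, and of reordering that limit, are in \cite[Section~4]{HP}. One-element extensions are split into cases as in \cite{HP, AT}. Evans \cite{evans} used orientations of out-degree at most two to control strong subsets in Hrushovski constructions, and projectivities in open planes were studied by Barlotti \cite{barlotti}. The alternating chain is the one from Robinson's test. What we believe to be new is the path argument of Lemma~\ref{lemma_path}, and the observation that nothing more is needed.

Section~\ref{sec_state} fixes the definitions and Section~\ref{sec_HF} collects the properties of the orderings. Theorems~\ref{th_embedding} and~\ref{th_complete} are proved in Section~\ref{sec_axiom}, and Theorem~\ref{th_elem} and Corollary~\ref{cor_free} in Section~\ref{sec_elem}.

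\section{State of the Art}\label{sec_state}

The language $L$ has two unary predicates, which divide the universe into the \emph{sorts} of points and lines, and a symmetric incidence relation $I$, which holds only between elements of different sorts. Incident elements are called \emph{neighbours}. Subsets carry the induced structure, and we identify a structure with its image under an embedding when convenient.

\begin{definition}[\cite{hall}]
\begin{enumerate}[(1)]
\item A \emph{partial plane} is an $L$-structure as above in which two distinct elements have at most one common neighbour.
\item A \emph{projective plane} is a partial plane in which any two distinct elements of the same sort have a common neighbour, and which contains four points no three of which are on a line.
\item A partial plane is \emph{open} if every non-empty finite subset $X$ has an element with at most two neighbours in $X$.
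\end{enumerate}
We denote by $T$ the $L$-theory of open projective planes.
\end{definition}

Apart from compactness, saturated extensions and elementary chains (see \cite{TZ}), we quote only the following textbook fact.

\begin{fact}[{\cite[Chapter~III]{HuP}}]\label{fact_order}
All elements of a projective plane have the same number of neighbours. This number is at least three, and if it is finite then the plane is finite.
\end{fact}

Hence a finite projective plane is not open, and \emph{in a model of $T$ every element has infinitely many neighbours}.

\begin{notation}[\cite{hall}]\label{not_free}
For $4 \leq n \leq \omega$, start from a line, $n-2$ points on it and two points off it. In $\omega$ stages, alternately for points and for lines, give each pair with no common neighbour a new one, incident with that pair only. The union is the \emph{free projective plane} $\pi^n$.
\end{notation}

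\section{HF-Orderings}\label{sec_HF}

\begin{definition}
Let $A \subseteq C$ be partial planes and let $<$ be a linear order on $C - A$.
\begin{enumerate}[(1)]
\item The \emph{parents} of $c \in C - A$ are those neighbours of $c$ which lie in $A$ or are smaller than $c$.
\item The order is an \emph{HF-ordering of $C$ over $A$} if every $c \in C - A$ has at most two parents. We write $A \hf C$ if such an order exists, and we omit ``over $A$'' when $A = \emptyset$.
\item A set $B$ with $A \subseteq B \subseteq C$ is \emph{closed} if it contains the parents of all elements of $B - A$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma_basic}
Let $A \subseteq B \subseteq C$ be partial planes.
\begin{enumerate}[(1)]
\item An HF-ordering of $B$ over $A$, followed by one of $C$ over $B$, is an HF-ordering of $C$ over $A$ in which every element keeps its parents. In particular, $\hf$ is transitive.
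\item An HF-ordering of $C$ over $A$ restricts to one of $B$ over $A$.
\item If $B$ is closed for an HF-ordering of $C$ over $A$, then every neighbour in $B$ of an element $c \in C - B$ is a parent of $c$, and $B \hf C$.
\item Every open partial plane has an HF-ordering.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are immediate. For (3), if a neighbour $b \in B$ of $c$ were not a parent of $c$, then $c$ would be a parent of $b$, and so $c \in B$. Thus restricting the order to $C - B$ and working over $B$ creates no new parents.

For (4), in the finite case remove an element with at most two neighbours, order the rest by induction, and put that element last. The general case follows by compactness, since being an HF-ordering is expressed by a universal sentence of $L \cup \{<\}$.
\end{proof}

\section{Axiomatization}\label{sec_axiom}

\begin{lemma}\label{lemma_path}
Let $M \models T$ and $a \in M$. There are $M^* \succcurlyeq M$ and $c \in M^* - M$ such that $a$ is the only neighbour of $c$ in $M$, and $M \cup \{c\} \hf M^*$.
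\end{lemma}

\begin{proof}
Fix an HF-ordering of $M$, and let $(M^*, <)$ be an $|M|^+$-saturated elementary extension of $(M, <)$. Then $<$ is an HF-ordering of $M^*$. The set $M$ is closed, since its elements have finitely many parents and so acquire no new ones. Two distinct elements of $M$ of the same sort have their common neighbour in $M$. So, by Lemma~\ref{lemma_basic}(3):
\begin{equation}\tag{$\star$}
\text{each $x \in M^* - M$ has at most one neighbour in $M$, which is a parent of $x$.}
\end{equation}

In $M$, let $a_0 = a$, let $a_2 \neq a_0$ be of the same sort, and let $a_1 \neq a_3$ be of the other sort and incident with neither $a_0$ nor $a_2$. (Choose $a_1, a_3$ among the infinitely many neighbours of a third element of the sort of $a$.) Extend this to a sequence $(a_i : i \in \mathbb{Z})$ of period $4$.

By saturation, $a_0$ has a neighbour $b_0 \notin M$. Working outwards from $0$ in both directions, define $(b_i : i \in \mathbb{Z})$ by letting $b_{i \pm 1}$ be the common neighbour of $b_i$ and $a_{i \pm 1}$. Inductively $b_{i \pm 1} \notin M$, because the only neighbour of $b_i$ in $M$ is $a_i$, which is not incident with $a_{i \pm 1}$. Also $b_{i-1} \neq b_{i+1}$, by $(\star)$ and $a_{i-1} \neq a_{i+1}$.

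Since $b_i$ already has the parent $a_i$, it cannot be greater than both $b_{i-1}$ and $b_{i+1}$. Replacing $i$ by $-i$ throughout if necessary, we get $b_0 < b_1$, and then by induction
$$b_0 < b_1 < b_2 < \cdots.$$
By saturation there are $c_0, c_1, \ldots \in M^* - M$ such that, for all $j < \omega$,
$$c_{j+1} < c_j \quad \text{and} \quad c_j \text{ is incident with } a_{-j} \text{ and } c_{j+1}.$$
Indeed, the conditions involving only $c_0, \ldots, c_{4n}$ are satisfied by $b_{4n}, \ldots, b_0$.

The parents of $c_j$ are exactly $a_{-j}$ and $c_{j+1}$. Hence $C = M \cup \{c_j : j < \omega\}$ is closed, and $C \hf M^*$. Of any two incident elements one is a parent of the other, so for $j \geq 1$ the only neighbours of $c_j$ in $C$ are $a_{-j}$, $c_{j+1}$ and $c_{j-1}$. Now reverse the path: listing $c_1, c_2, \ldots$ by increasing index is an HF-ordering of $C$ over $M \cup \{c_0\}$, in which the parents of $c_j$ are $a_{-j}$ and $c_{j-1}$. Thus $M \cup \{c_0\} \hf C \hf M^*$, and we take $c = c_0$.
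\end{proof}

\begin{lemma}\label{lemma_step}
Let $M \models T$, and let $A \hf M$ contain a point and a line. Let $A + x$ be a partial plane obtained by adding to $A$ one element $x$ with at most two neighbours. Then, up to an embedding over $A$, we have $A + x \hf M^*$ for some $M^* \succcurlyeq M$.
\end{lemma}

\begin{proof}
Fix an HF-ordering $<$ of $M$ over $A$.

\smallskip\noindent
\underline{Case 1}. $x$ has two neighbours $u, v$.
Let $c$ be their common neighbour in $M$. Then $c \notin A$, as $A + x$ is a partial plane. So $u, v$ are the parents of $c$, and hence its only neighbours in $A$. Thus $A \cup \{c\}$ is a closed copy of $A + x$, and $M^* = M$ works.

\smallskip\noindent
\underline{Case 2}. $x$ has exactly one neighbour $a$.
Take $M^*$ and $c$ from Lemma~\ref{lemma_path}. Then $A \cup \{c\}$ is a copy of $A + x$. As $c$ has no neighbour in $M - A$, the order $<$ also witnesses $A \cup \{c\} \hf M \cup \{c\}$, and $M \cup \{c\} \hf M^*$.

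\smallskip\noindent
\underline{Case 3}. $x$ has no neighbours.
Choose $a \in A$ of the sort of $x$, and add a new element $y$ incident with $a$ and $x$ only. Applying Case~2 first to $y$ and then to $x$, we get $A + y + x \hf M^*$ with $M^* \succcurlyeq M$. Also $A + x \hf A + y + x$, since $y$ has just two neighbours there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_embedding}]
If $B - M$ is finite, add its elements one by one along an HF-ordering of $B$ over $M$, using Lemma~\ref{lemma_step} each time.

In general, Lemma~\ref{lemma_basic}(4) and (1) give an HF-ordering of $B$ with $M$ as an initial segment. Let $P(b)$ be the set of parents of $b \in B$ in this ordering. In the language $L \cup \{<\}$ with constants for the elements of $B$, let $\Sigma$ consist of:
\begin{enumerate}[(i)]
\item the elementary $L$-diagram of $M$ and the quantifier-free $L$-diagram of $B$;
\item the sentence saying that $<$ is an HF-ordering;
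\item for each $b \in B$, the sentence $\forall y \, \big( I(y, b) \wedge y < b \rightarrow \bigvee_{p \in P(b)} y = p \big)$.
\end{enumerate}
A model of $\Sigma$ is an elementary extension $M^*$ of $M$ with an HF-ordering for which $B$ is a closed subset. Then $B \hf M^*$ by Lemma~\ref{lemma_basic}(3). So it suffices to satisfy each finite $\Sigma_0 \subseteq \Sigma$.

Let $B_0$ consist of $M$ and the finitely many elements of $B$ named in $\Sigma_0$. Then $M \hf B_0$, so by the finite case $B_0 \hf M_0$ for some $M_0 \succcurlyeq M$. Order $M_0$ by putting $B_0$ first, ordered as in $B$, and continuing with an HF-ordering of $M_0$ over $B_0$. By Lemma~\ref{lemma_basic}(1) and (2) this is an HF-ordering of $M_0$, in which the parents of each $b \in B_0$ lie in $P(b)$. Hence it satisfies $\Sigma_0$.
\end{proof}

\begin{lemma}\label{lemma_chain}
If $M, N \models T$ and $M \hf N$, then $M \preccurlyeq N$.
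\end{lemma}

\begin{proof}
Put $M_0 = M$ and $M_1 = N$. Given models $M_i \hf M_{i+1}$ of $T$, Theorem~\ref{th_embedding} provides $M_{i+2} \succcurlyeq M_i$ with $M_{i+1} \hf M_{i+2}$. The elementary chains $(M_{2i} : i < \omega)$ and $(M_{2i+1} : i < \omega)$ have the same union. This union is an elementary extension of both $M$ and $N$, so $M \preccurlyeq N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_complete}]
Let $M, N \models T$, and let $B$ be their disjoint union, with no incidences between the two parts. An HF-ordering of either part is an HF-ordering of $B$ over the other, so $M \hf B$ and $N \hf B$. By Theorem~\ref{th_embedding} there is $M^* \succcurlyeq M$ with $B \hf M^*$. Then $N \hf M^*$, so $N \preccurlyeq M^*$ by Lemma~\ref{lemma_chain}. Therefore $M \equiv N$.
\end{proof}

\section{Elementary Substructures}\label{sec_elem}

\begin{proof}[Proof of Theorem~\ref{th_elem}]
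One direction is Lemma~\ref{lemma_chain}. For the other, suppose $M \preccurlyeq N$. Fix an HF-ordering of $M$ and an $|N|^+$-saturated elementary extension $(M^*, <)$ of $(M, <)$. By saturation we may assume $M \subseteq N \subseteq M^*$. As in Lemma~\ref{lemma_path}, the set $M$ is closed, so $M \hf M^*$. Hence $M \hf N$ by Lemma~\ref{lemma_basic}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_free}]
Order $\pi^n$ according to the stages of Notation~\ref{not_free}, beginning with the initial line. This is an HF-ordering, so the greatest element of a non-empty finite set has at most two neighbours in that set. Thus $\pi^n \models T$, and in particular $T$ is consistent. By Theorem~\ref{th_complete}, $T$ axiomatizes the theory of $\pi^n$. Being complete and recursively axiomatized, it is decidable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} A.-M. Ammer and K. Tent, \emph{On the model theory of open generalized polygons}, Model Theory \textbf{3} (2024), 433--448; arXiv:2308.03677.

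\bibitem{BC} S. Barbina and E. Casanovas, \emph{The elementary theory of free Steiner triple systems}, arXiv:2411.13723.

\bibitem{barlotti} A. Barlotti, \emph{Sul gruppo delle proiettivit\`a di una retta in s\'e nei piani liberi e nei piani aperti}, Rend. Sem. Mat. Univ. Padova \textbf{34} (1964), 135--159.

\bibitem{evans} D. M. Evans, \emph{Trivial stable structures with non-trivial reducts}, J. London Math. Soc. (2) \textbf{72} (2005), 351--363.

\bibitem{hall} M. Hall, \emph{Projective planes}, Trans. Amer. Math. Soc. \textbf{54} (1943), 229--277.

\bibitem{HuP} D. R. Hughes and F. C. Piper, \emph{Projective Planes}, Graduate Texts in Mathematics 6, Springer, 1973.

\bibitem{HP} T. Hyttinen and G. Paolini, \emph{First-order model theory of free projective planes}, Ann. Pure Appl. Logic \textbf{172} (2021); first posted on arXiv in November 2018. Numbering follows the preprint.

\bibitem{PQ} G. Paolini and D. E. Quadrellaro, \emph{On the model theory of open incidence structures: the rank 2 case}, arXiv:2411.10792.

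\bibitem{sieben} L. C. Siebenmann, \emph{A characterization of free projective planes}, Pacific J. Math. \textbf{15} (1965), 293--298.

\bibitem{TZ} K. Tent and M. Ziegler, \emph{A Course in Model Theory}, Lecture Notes in Logic 40, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
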